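\documentclass[10pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\dd}{\mathrm{d}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\bB}{\mathbb{B}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\fra}{\mathfrak{a}}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\vol}{\mathrm{vol}}
\renewcommand{\Re}{\operatorname{Re}}

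\begin{document}

\title[Supersymmetric horizons and their third law]{Supersymmetric horizons in five and eleven dimensions and their third law}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove the third law of black hole mechanics for the supersymmetric black holes of five-dimensional minimal supergravity, gauged or ungauged, coupled to matter that obeys the local mass-charge inequality, and for those of eleven-dimensional supergravity. Provided that its spinor bundle extends over the interior, such a black hole cannot arise in finite time, either by gravitational collapse or from a pre-existing black hole. This extends to higher dimensions the four-dimensional third law of Reall and of McSharry and Reall. The main difficulty is that the Komar integrand has no sign in these theories. We overcome it by trading the Killing spinor for its Dirac current and proving, by means of the Lorentzian splitting theorem, that a compact supersymmetric region bounded by horizons is necessarily Kundt. This step holds in every dimension under the strong energy condition. An example with the horizon geometry of the supersymmetric black ring shows that the proviso on the spinor bundle cannot be removed.
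\end{abstract}

\maketitle

\section{Introduction}

\subsection*{Motivation and context}

The third law of black hole mechanics \cite{BCH,Israel} asserts that a black hole cannot become extremal in finite time. In this generality it is false. Kehle and Unger \cite{KU} formed an extremal Reissner--Nordstr\"om black hole by collapsing a charged scalar field, and there are numerical counterexamples in five-dimensional vacuum gravity \cite{CGRS}. The law may nonetheless survive for \emph{supersymmetric} black holes, when matter obeys the local mass-charge inequality dictated by supersymmetry. Reall \cite{Reall} proved that it does for the extremal Reissner--Nordstr\"om solution. McSharry and Reall \cite{MR} extended this result to the supersymmetric Kerr--Newman--AdS solution and to black holes that were not formed by collapse. The three-dimensional case, including the role of the spin structure, is studied in \cite{MRS}. As far as we know, the problem has remained open in dimension greater than four. This leaves out the BMPV black hole \cite{BMPV}, the supersymmetric black rings and lenses \cite{EEMR,KL}, the supersymmetric black holes in AdS$_5$ \cite{GR,CCLP} and the black holes of eleven-dimensional supergravity.

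As in four dimensions, an argument of Witten type shows that the interior of such a black hole would be supersymmetric, and it remains to prove that a supersymmetric interior cannot be compact. The natural tool is the Komar identity for the Dirac current. Its integrand has a sign for a four-dimensional Maxwell field, but not in five or eleven dimensions, see Remark \ref{rem:komar}. Moreover, five-dimensional supergravity has smooth supersymmetric solitons, held up by flux, whose Dirac current changes causal type \cite{GW}. One has to exclude that a geometry of this kind closes off the space behind a horizon.

Our approach has a parallel in the work of Murcia and Shahbazi \cite{MS}, who build on \cite{CLS}. They replace a real Killing spinor on a Lorentzian four-manifold by its square, split the square along a Cauchy hypersurface and recover the space-time from the resulting forms. In their setting the Dirac current $u$ is null for algebraic reasons, and the space-time is consequently Kundt. In their notation, the differential system that they obtain on the hypersurface implies:
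\begin{equation}
\label{eq:model}
\dd (u^0 e_u\wedge e_n) = 3\lambda\, u^0\, e_u\wedge e_l\wedge e_n\, , \qquad u^0 \neq 0\, .
\end{equation}
For $\lambda\neq 0$, Stokes' theorem then forbids compact regions bounded by surfaces normal to $u$. We prove that a compact supersymmetric region bounded by horizons is always Kundt, now for global rather than algebraic reasons, and that the analogue of \eqref{eq:model} then recovers its sign.

\subsection*{Main results}

By a \emph{sourced solution} $(M,g,F)$ we mean a solution of five-dimensional minimal supergravity with cosmological constant $-6\lambda^2\leq 0$, coupled to matter satisfying the local mass-charge inequality, or a solution of eleven-dimensional supergravity, for which $\lambda=0$, coupled to neutral matter satisfying the dominant energy condition. The matter may vanish, and no equation of motion is imposed on it. A sourced solution comes with a spinor bundle and a supercovariant connection $D$, see Definition \ref{def:sourced}.

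Let $\Sigma\subset M$ be a compact and connected space-like hypersurface, and let $\theta$ be the expansion of $\partial\Sigma$ along the future null normal that points into $\Sigma$.

\begin{definition}
\label{def:admissible}
The hypersurface $\Sigma$ is \emph{admissible} if $\theta\leq 0$ and $\partial\Sigma=\cS\sqcup\cS'$, where $\cS$ is a connected component on which $\theta\not\equiv 0$. The outer boundary $\cS$ is \emph{supersymmetric} if it carries a non-zero spinor $\varepsilon$ with $D_X\varepsilon=0$ for all $X\in T\cS$. In that case, a \emph{supersymmetric horizon} is a non-empty closed hypersurface $\cH\subset\Sigma$ such that:
\begin{enumerate}
\item Either $\cH=\cS$, or $\cH$ lies in the interior of $\Sigma$ and $\cH\sqcup\cS$ is the boundary of a compact connected domain $\Sigma_{\mathrm{ext}}\subset\Sigma$ along which $\varepsilon$ has a $D$-parallel extension.
\item Along $\cH$, the Dirac current of $\varepsilon$ is null and normal to $\cH$.
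\end{enumerate}
\end{definition}

The inner boundary $\cS'$ is weakly outer trapped and represents a pre-existing black hole, while $\cS'=\emptyset$ corresponds to gravitational collapse. The Dirac current of a supersymmetric black hole is causal and tangent to the event horizon, so every cross-section of the latter satisfies the second condition. The choice $\cH=\cS$ uses only the data on one such cross-section. If the black hole has also become supersymmetric outside its horizon, we can take for $\cS$ a large sphere, and then nothing is assumed about the ingoing expansion of $\cH$. In Theorem \ref{thm:thirdlaw} we prove the following result.

\begin{theorem}
\label{thm:intro}
Let $\Sigma$ be an admissible hypersurface with supersymmetric outer boundary in a sourced solution of dimension five or eleven. Then:
\begin{enumerate}
\item The expansion $\theta$ vanishes identically on $\cS'$.
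\item If $\Sigma$ contains a supersymmetric horizon $\cH$, then $\lambda=0$, the metric induced on $\cH$ is Ricci flat, and both $F$ and $\ast F$ pull back to zero on $\cH$.
\end{enumerate}
\end{theorem}

\begin{corollary}
\label{cor:intro}
In five dimensions, no admissible hypersurface contains a supersymmetric horizon with a component diffeomorphic to $S^3$, to a lens space or to $S^1\times S^2$. If $\lambda\neq 0$, no admissible hypersurface contains a supersymmetric horizon at all.
\end{corollary}

These statements presuppose that the spinor bundle of the black hole extends over $\Sigma$. This is automatic when a ball of matter collapses to a spherical black hole, and when a black hole evolves without changing its topology, see Remark \ref{rem:spin}. Example \ref{ex:ring} shows that it is a real restriction for black rings.

The first part of Theorem \ref{thm:intro} is proved in Section \ref{sec:hypersurfaces}, for a class of connections defined in every dimension, by adapting the strategy of \cite{Reall,MR}. The new ingredient, needed for the second part, is Theorem \ref{thm:kundt}, which involves no field equation.

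\begin{theorem}
Let $Z$ be a compact connected manifold of dimension at least two with non-empty boundary. Equip $\R\times Z$ with a Lorentzian metric for which the slices $\{t\}\times Z$ are space-like and $u=\partial_t$ is a causal Killing vector field, normal to the boundary. If the strong energy condition holds, then $u$ is everywhere null, it generates a Kundt congruence, and $\Ric(u,\cdot)=0$.
\end{theorem}

\subsection*{Future directions of research}

Example \ref{ex:ring} is not tied to a matter model, and it does not decide whether a supersymmetric black ring can form in an asymptotically flat space-time. Our method also says nothing about interiors that carry no spinor bundle, a possibility that first occurs in dimension five. Finally, it would be desirable to adapt Section \ref{sec:hypersurfaces} to chiral theories such as type IIB supergravity, to which Section \ref{sec:kundt} applies as it stands.

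\section{Supergravity connections and their Dirac currents}
\label{sec:connections}

\subsection{General theory}

Let $(M,g)$ be an oriented and time-oriented Lorentzian manifold of dimension $d\geq 3$ and signature $-+\cdots+$, with Einstein tensor $G$. All objects are smooth and all submanifolds are embedded. We identify vectors with one-forms, and symmetric two-tensors with endomorphisms. We denote by $(e_a)$ a local orthonormal frame and by $(e^a)$ its dual, and we sum over repeated indices. The metric induced on forms is denoted by $g$ as well, and $|\alpha|_g^2=g(\alpha,\alpha)$. The \emph{strong energy condition} requires $\Ric(X,X)\geq 0$ for every time-like $X$.

\begin{definition}
A \emph{spinor bundle} is a complex vector bundle $\bS$ with a Clifford multiplication, a skew-Hermitian form $\cB$, antilinear in its first entry, and a connection $\nabla$ for which both are parallel, such that:
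\begin{equation*}
X\cdot X\cdot\psi=g(X,X)\psi\, ,\qquad \cB(X\cdot\psi,\phi)=-\cB(\psi,X\cdot\phi)\, ,\qquad \cB(\psi,n\cdot\psi)>0\, ,
\end{equation*}
for every vector $X$, every future time-like vector $n$ and all spinors $\phi$ and $\psi\neq 0$.
\end{definition}

The bundles associated to spin and spin$^c$ structures are of this type. Forms act on $\bS$ by identifying a wedge product of distinct frame vectors with their Clifford product, and we often omit the dot. A real $k$-form $\alpha$ has $\cB$-adjoint:
\begin{equation}
\label{eq:adjoint}
\alpha^{\ast}=(-1)^{k(k+1)/2}\alpha\, .
\end{equation}
The number $\cB(\psi,A\psi)$ is real if $A^\ast=-A$ and imaginary if $A^\ast=A$. The numbers $\cB(\psi,\alpha\cdot\psi)$ are the components of the square of $\psi$. Its part of degree one gives the \emph{Dirac current}:
\begin{equation*}
u(X)=-\cB(\psi,X\cdot\psi)\, .
\end{equation*}
Wherever $\psi\neq0$ we have $u(n)<0$ for all future time-like $n$, so $u$ is non-zero, causal and future-directed.

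\begin{definition}
\label{def:sugra}
A connection $D_X=\nabla_X+\Omega_X$ on $\bS$ is a \emph{supergravity connection} if, setting $W(X,Y)=(X\wedge Y\wedge e^a)\,\Omega_{e_a}$, we have:
\begin{equation}
\label{eq:sugra}
(X\,\Omega_X)^\ast=X\,\Omega_X\, ,\qquad W(X,Y)^\ast=-W(X,Y)\, ,
\end{equation}
for all vectors $X,Y$. A \emph{Killing spinor} is a non-zero $D$-parallel section. In terms of the curvature $R^D$ we define:
\begin{equation*}
\cE(X)=-(X\wedge e^a\wedge e^b)\, R^D(e_a,e_b)\, ,
\end{equation*}
and we say that $D$ satisfies the \emph{BPS condition} if $\Re\cB(\psi,\cE(n)\psi)\geq 0$ for all $\psi$ and all future time-like $n$.
\end{definition}

For the spin connection one has $\cE(X)=-G(X)$, and the BPS condition follows from the dominant energy condition. By the first equation in \eqref{eq:sugra}, the Dirac current of any spinor field satisfies:
\begin{equation}
\label{eq:nablau}
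(\nabla_Xu)(X)=-2\Re\cB(\psi,X\cdot\nabla_X\psi)=-2\Re\cB(\psi,X\cdot D_X\psi)\, .
\end{equation}
In particular, the Dirac current of a Killing spinor is a Killing vector field.

\begin{lemma}
\label{lemma:flux}
Let $\Phi$ be a real or imaginary $k$-form with $\Phi^\ast=\Phi$. Then:
\begin{equation*}
\Omega_X=(k-1)\,X\wedge\Phi-(d-k-1)\,\iota_X\Phi
\end{equation*}
satisfies \eqref{eq:sugra}, and so does any sum of terms of this type.
\end{lemma}

\begin{proof}
The products $X\cdot(X\wedge\Phi)=\iota_X(X\wedge\Phi)$ and $X\cdot\iota_X\Phi=X\wedge\iota_X\Phi$ have degree $k$, which gives the first equation. For the second we may assume by linearity that $\Phi$ is a multiple of the product of the $e_a$ with $a$ in a set $I$. Then $\Omega_{e_c}$ equals $(k-1)e_c\Phi$ if $c\notin I$ and $-(d-k-1)e_c\Phi$ if $c\in I$. Let $a\neq b$, and let $j$ be the number of elements of $\{a,b\}\cap I$. Summing over $c\neq a,b$ we obtain:
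\begin{equation}
\label{eq:W}
W(e_a,e_b)=\big[(k-1)(d-k-2+j)-(d-k-1)(k-j)\big]e_ae_b\Phi=(d-2)(j-1)\,e_ae_b\Phi\, .
\end{equation}
This vanishes for $j=1$ and has degree $k\pm2$ otherwise, so it is skew by \eqref{eq:adjoint}.
\end{proof}

\subsection{Supergravity in five and eleven dimensions}

We consider the following two settings.

\emph{Dimension five.} Here $\lambda\in\R$ and $F$ is a closed two-form. The fibers of $\bS$ are irreducible, the volume form acts as $i$, and the curvature of $\nabla$ is the spin curvature plus $3i\lambda F$. We set $c=6$ and define the connection $D$ and the electric current $J$ by:
\begin{equation*}
D_X=\nabla_X+\frac{i}{2}\,(X\wedge F-2\,\iota_XF)-\frac{\lambda}{2}X\, ,\qquad J(X)\,\vol=3\,(\delta F)(X)\,\vol-6\,X\wedge F\wedge F\, ,
\end{equation*}
where $\delta F=-\iota_{e^a}\nabla_{e_a}F$.

\emph{Dimension eleven.} Here $\bS$ is the complexified bundle of Majorana spinors and $F$ is a four-form with $\dd F=0$ and $\dd\ast F+\frac12F\wedge F=0$, in the conventions of \cite{GP}. We set $c=\frac12$, $\lambda=0$, $J=0$ and:
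\begin{equation*}
D_X=\nabla_X+\frac{1}{12}\,(X\wedge F-2\,\iota_XF)\, .
\end{equation*}

In both cases $D$ is a supergravity connection by Lemma \ref{lemma:flux}, and the energy-momentum tensor $T$ of the matter is defined by:
\begin{equation}
\label{eq:einstein}
G(X,Y)-6\lambda^2g(X,Y)=c\,\Big(g(\iota_XF,\iota_YF)-\frac12|F|_g^2\,g(X,Y)\Big)+T(X,Y)\, .
\end{equation}
The bosonic equations of supergravity are $T=0$ and $J=0$.

\begin{definition}
\label{def:sourced}
A triple $(M,g,F)$ with a spinor bundle as above is a \emph{sourced solution} if it satisfies the \emph{local mass-charge inequality}:
\begin{equation}
\label{eq:masscharge}
T(n,n)\geq\sqrt{|T(n)^\perp|_g^2+J(n)^2}\, ,
\end{equation}
for every future unit time-like vector $n$, where $\perp$ denotes the projection orthogonal to $n$.
\end{definition}

The next identity underlies the known Bogomol'nyi bounds, see \cite{GKLTT,Hull}. We derive it in five dimensions in order to fix the normalizations.

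\begin{proposition}
\label{prop:E}
In both settings $\cE(X)=-T(X)+iJ(X)$. The connection of a sourced solution satisfies the BPS condition.
\end{proposition}

\begin{proof}
In dimension eleven we use the integrability identity of \cite{GP}. It states that, when $F$ satisfies its two equations, $e^bR^D(X,e_b)$ is given by the same formula as for $F=0$, namely $-\frac12\Ric(X)$, with the Ricci tensor replaced by the trace reversal of $T$. Since:
\begin{equation*}
\cE(X)=-Xe^ae^bR^D(e_a,e_b)+2\,e^bR^D(X,e_b)\, ,
\end{equation*}
it follows that $\cE(X)=-T(X)$.

In dimension five put $\Phi=\frac{i}{2}F$, $\Omega'_X=X\wedge\Phi-2\iota_X\Phi$ and $\Omega''_X=-\frac\lambda2X$. By \eqref{eq:W}, the corresponding parts of $W$ are:
\begin{equation*}
W'(X,Y)=-3\,(X\wedge Y\wedge\Phi+\Phi(X,Y))\, ,\qquad W''(X,Y)=-\tfrac{3\lambda}{2}X\wedge Y\, .
\end{equation*}
Expanding $R^D$ we find:
\begin{equation}
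\label{eq:Eexp}
-\tfrac12\cE(X)=\tfrac12G(X)+6\lambda X\wedge\Phi+(\nabla_{e_a}W)(X,e^a)-W(X,e^a)\,\Omega_{e_a}\, .
\end{equation}
Since $\dd\Phi=0$, the third term equals $-3(\delta\Phi)(X)$. We claim that:
\begin{equation}
\label{eq:quadratic}
W(X,e^a)\,\Omega_{e_a}=3\lambda^2X+6\lambda X\wedge\Phi+6\big(|\Phi|^2_gX-2g(\iota_X\Phi,\iota_{e_a}\Phi)e^a\big)+12X\wedge\Phi\wedge\Phi\, ,
\end{equation}
with $g$ extended complex bilinearly. This is a polynomial identity in the complexified Clifford algebra. It is therefore enough to check it for $\Phi=\alpha P+\beta Q$, where $P=e_1e_2$ and $Q=e_3e_4$ in a complex orthonormal frame with $e_a^2=1$, and by symmetry for $X=e_5$ and $X=e_1$. We have:
\begin{equation*}
\Omega'_{e_{1,2}}=e_{1,2}(\beta Q-2\alpha P)\, ,\qquad \Omega'_{e_{3,4}}=e_{3,4}(\alpha P-2\beta Q)\, ,\qquad \Omega'_{e_5}=e_5\Phi\, ,
\end{equation*}
and the four products, each summed over $a$, are:
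\begin{equation*}
\begin{array}{c|c|c|c|c}
X & W''\Omega'' & W''\Omega' & W'\Omega'' & W'\Omega'\\ \hline
e_5 & 3\lambda^2e_5 & 3\lambda e_5\Phi & 3\lambda e_5\Phi & 6(\alpha^2+\beta^2)e_5+24\alpha\beta\, e_5PQ\\
e_1 & 3\lambda^2e_1 & \frac{3\lambda}{2}e_1(2\beta Q-\alpha P) & \frac{3\lambda}{2}e_1(2\beta Q+\alpha P) & 6(\beta^2-\alpha^2)e_1
\end{array}
\end{equation*}
This proves \eqref{eq:quadratic}. Substituting into \eqref{eq:Eexp} and using that $\vol$ acts as $i$ gives the formula for $\cE$.

Finally, let $n$ be a future unit time-like vector. With respect to the positive definite product $\langle\psi,\phi\rangle=\cB(\psi,n\cdot\phi)$, the form $\cB(\psi,\cE(n)\psi)$ is represented by the Hermitian operator:
\begin{equation*}
-n\,\cE(n)=T(n,n)+\big(n\,T(n)^\perp-iJ(n)\,n\big)\, .
\end{equation*}
The operator in parentheses squares to $|T(n)^\perp|^2_g+J(n)^2$, so \eqref{eq:masscharge} implies the BPS condition.
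\end{proof}

Reversing the trace in \eqref{eq:einstein} we obtain, in both dimensions:
\begin{equation}
\label{eq:ricci}
\Ric(X,Y)=c\,\Big(g(\iota_XF,\iota_YF)-\frac13|F|^2_g\,g(X,Y)\Big)-4\lambda^2g(X,Y)+T(X,Y)-\frac{\mathrm{Tr}_gT}{d-2}\,g(X,Y)\, .
\end{equation}
Inequality \eqref{eq:masscharge} does not imply the strong energy condition in general, but it does in the presence of a Killing spinor.

\begin{lemma}
\label{lemma:sec}
Let $\psi$ be a Killing spinor, with Dirac current $u$, on a connected open set $U$ of a sourced solution. Then $T=\rho\,u\otimes u$ on $U$ with $\rho\geq0$, and the strong energy condition holds on $U$.
\end{lemma}

\begin{proof}
Fix a vector $X$ and put $p=T(X)$ and $q=J(X)$. Since $R^D\psi=0$, Proposition \ref{prop:E} gives $p\cdot\psi=iq\psi$, whence $g(p,p)=-q^2$. For every vector $Y$ we have:
\begin{equation*}
2g(p,Y)\,\cB(\psi,\psi)=\cB(\psi,Y\cdot p\cdot\psi)-\cB(p\cdot\psi,Y\cdot\psi)=-2iq\,u(Y)\, .
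\end{equation*}
If $q\neq0$, this shows that $p$ is proportional to $u$. If $q=0$, then $g(p,p)=0$ and $u(p)=0$, and we reach the same conclusion because $u$ is causal. As $T$ is symmetric, $T=\rho\,u\otimes u$, and $\rho\geq0$ by \eqref{eq:masscharge}. Let $n$ be unit and time-like, put $E=\iota_nF$ and let $B$ be the restriction of $F$ to $n^\perp$. Then \eqref{eq:ricci} reads:
\begin{equation*}
\Ric(n,n)=\frac c3\,\big(2|E|^2_g+|B|^2_g\big)+4\lambda^2+\rho\,\Big(u(n)^2+\frac{g(u,u)}{d-2}\Big)\, ,
\end{equation*}
which is non-negative since $u(n)^2\geq-g(u,u)\geq 0$.
\end{proof}

\section{Killing spinors on compact space-like hypersurfaces}
\label{sec:hypersurfaces}

In this section $D$ is any supergravity connection, in any dimension $d\geq3$. Let $\Sigma$ be a compact space-like hypersurface with future unit normal $n$, and let $\nu$ be the outward unit normal of $\partial\Sigma$ in $\Sigma$. We use orthonormal frames $(e_i)$ of $\Sigma$ and $(e_A)$ of $\partial\Sigma$, abbreviate $D_i=D_{e_i}$, and set:
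\begin{equation*}
\ell_\pm=n\pm\nu\, ,\qquad \theta=g(\nabla_{e_A}\ell_-,e_A)\, ,\qquad \langle\psi,\phi\rangle=\cB(\psi,n\cdot\phi)\, .
\end{equation*}
For this Hermitian product the $e_i$ are self-adjoint and $n$ is skew-adjoint. We consider the following operators, on $\Sigma$ and on $\partial\Sigma$ respectively:
\begin{equation*}
\cD\psi=e_i\cdot D_i\psi\, ,\qquad \cA\psi=-\nu\cdot e_A\cdot D_A\psi\, .
\end{equation*}

\subsection{The boundary terms}

The endomorphism $\chi=n\nu$ is a self-adjoint involution which commutes with the $e_A$ and anticommutes with $\nu$. We write $\psi=\psi_++\psi_-$ for the splitting into its eigenbundles $\bS_\pm=\ker(\chi\mp1)=\ker\ell_\pm$.

\begin{lemma}
\label{lemma:boundary}
The following statements hold along $\partial\Sigma$.
\begin{enumerate}
\item The Dirac current of $\psi$ is proportional to $\ell_\pm$ if and only if $\psi\in\bS_\pm$. In that case $u=|\psi|^2\ell_\pm$ and $u\cdot\psi=0$.
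\item Every section $\phi$ of $\bS_-$ satisfies $\Re\langle\phi,\cA\phi\rangle=\frac12\theta\,|\phi|^2$.
\item The operator $\cA$ is formally self-adjoint.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $-u(n)=|\psi|^2$ and $-u(\ell_\pm)=|\psi|^2\mp\langle\psi,\chi\psi\rangle=2|\psi_\mp|^2$. A causal vector is orthogonal to $\ell_\pm$ exactly when it is proportional to it, which proves (1).

Let $\phi$ be a section of $\bS_-$. Since $\chi^\ast=-\chi$, we have $\langle\phi,\cA\phi\rangle=-\cB(\phi,\chi e_AD_A\phi)=-\cB(\phi,e_AD_A\phi)$. By \eqref{eq:nablau}, the real part of this expression is $\frac12(\nabla_{e_A}u)(e_A)$, where $u=|\phi|^2\ell_-$. This proves (2).

For arbitrary sections $\psi$ and $\phi$, using $(\chi e_A)^\ast=\chi e_A$ we get:
\begin{equation*}
\langle\cA\psi,\phi\rangle-\langle\psi,\cA\phi\rangle=\cB(D_A\psi,\chi e_A\phi)+\cB(\psi,\chi e_AD_A\phi)\, .
\end{equation*}
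The terms containing $\Omega$ cancel, because $\chi e_A\Omega_{e_A}=W(n,\nu)$ is skew. What remains is $(\nabla_{e_A}\omega)(n,\nu,e_A)$, where $\omega(X,Y,Z)=\cB(\psi,(X\wedge Y\wedge Z)\cdot\phi)$. The second fundamental form of $\partial\Sigma$ being symmetric, this is the divergence on $\partial\Sigma$ of $\omega(n,\nu,\cdot)$, and (3) follows.
\end{proof}

We also need the identity of Witten and Nester \cite{Witten,Nester}, in the following form.

\begin{lemma}
\label{lemma:witten}
Every spinor field along $\Sigma$ satisfies:
\begin{equation*}
\int_\Sigma\Big(\sum_i|D_i\psi|^2+\frac12\cB(\psi,\cE(n)\psi)-|\cD\psi|^2\Big)=\int_{\partial\Sigma}\langle\psi,\cA\psi\rangle\, .
\end{equation*}
\end{lemma}

\begin{proof}
Extend $\psi$ off $\Sigma$ and define the two-form $N(X,Y)=\cB(\psi,(X\wedge Y\wedge e^a)D_{e_a}\psi)$. Since the second fundamental form of $\Sigma$ is symmetric, the divergence on $\Sigma$ of $N(n,\cdot)$ is $(\nabla_{e_i}N)(n,e_i)$. We compute it by the Leibniz rule. Replacing $\nabla$ by $D$ in the two resulting terms changes their sum by a multiple of $\cB(\psi,(W(n,e_j)+W(n,e_j)^\ast)D_j\psi)=0$. Hence:
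\begin{align*}
\mathrm{div}_\Sigma\, N(n,\cdot)&=\langle D_i\psi,(e_i\wedge e_j)D_j\psi\rangle+\tfrac12\cB\big(\psi,(n\wedge e_i\wedge e_j)R^D(e_i,e_j)\psi\big)\\
&=|\cD\psi|^2-\sum_i|D_i\psi|^2-\tfrac12\cB(\psi,\cE(n)\psi)\, .
\end{align*}
As $N(n,\nu)=-\langle\psi,\cA\psi\rangle$, the divergence theorem gives the result.
\end{proof}

\subsection{Extension of the boundary spinor}

The next two propositions are the counterparts, for an arbitrary supergravity connection, of the rigidity of supersymmetric surfaces found in \cite{Reall,MR}. The boundary condition that we use goes back to \cite{GHHP}.

\begin{proposition}
\label{prop:along}
Assume that $D$ satisfies the BPS condition, and let $\Sigma$ be admissible with supersymmetric outer boundary $(\cS,\varepsilon)$. Then $\varepsilon$ extends uniquely to a spinor $\psi$ that is $D$-parallel along $\Sigma$. On $\cS'$ we have $\theta\equiv0$, and the Dirac current of $\psi$ is $|\psi|^2\ell_-$.
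\end{proposition}

\begin{proof}
Let $H^1_-$ be the Sobolev space of $H^1$ spinors on $\Sigma$ with boundary values in $\bS_-$. The involution $\chi$ anticommutes with the tangential symbols $\nu e_A$, so it is a boundary chirality and this boundary condition is elliptic \cite{BB}. Thus $\cD\colon H^1_-\to L^2$ is Fredholm, and solutions with smooth right-hand side are smooth up to the boundary. Since $\nu\,\bS_-=\bS_-^\perp$, the boundary condition is its own adjoint. Since moreover $i\cD$ is formally self-adjoint up to terms of order zero, the index vanishes.

Let $\phi\in H^1_-$ satisfy $\cD\phi=0$. By Lemmas \ref{lemma:boundary} and \ref{lemma:witten} and the BPS condition:
\begin{equation*}
0\leq\int_\Sigma\sum_i|D_i\phi|^2\leq\frac12\int_{\partial\Sigma}\theta\,|\phi|^2\leq0\, .
\end{equation*}
Hence $\phi$ is parallel along $\Sigma$ and vanishes at the points where $\theta<0$, so $\phi=0$. Therefore $\cD\colon H^1_-\to L^2$ is bijective.

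Choose a smooth spinor $\tilde\varepsilon$ on $\Sigma$ equal to $\varepsilon$ on $\cS$ and to zero on $\cS'$, and let $\phi\in H^1_-$ be such that $\psi=\tilde\varepsilon+\phi$ solves $\cD\psi=0$. We have $\cA\tilde\varepsilon=0$, so Lemma \ref{lemma:boundary} gives:
\begin{equation*}
\int_{\partial\Sigma}\langle\psi,\cA\psi\rangle=\int_{\partial\Sigma}\langle\phi,\cA\phi\rangle=\frac12\int_{\partial\Sigma}\theta\,|\phi|^2\leq0\, .
\end{equation*}
As before, $\psi$ is parallel along $\Sigma$ and $\theta\,|\phi|^2\equiv0$. In particular $\psi=\varepsilon$ at some point of $\cS$, and hence on all of $\cS$, both spinors being parallel along it. It follows that $\psi$ has no zeros. On $\cS'$ we have $\psi=\phi\in\bS_-$, which gives the last two assertions. Uniqueness holds because $\Sigma$ is connected.
\end{proof}

\begin{proposition}
\label{prop:off}
In the situation of Proposition \ref{prop:along}, every interior point of $\Sigma$ has a neighborhood in $M$ on which $\psi$ extends to a Killing spinor.
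\end{proposition}

\begin{proof}
Take coordinates $(s,x)\in[-1,1]\times\bB$ centered at the point, where $\bB$ is a closed ball, in a chart that meets $\Sigma$ exactly in $\{s=0\}$ and is disjoint from $\partial\Sigma$. Trivialize $\bS$ by $D$-parallel transport along the $s$-lines, so that $D=\dd+\fra_i(s,x)\,\dd x^i$.

Let $\mathcal{W}$ be the set of smooth functions, compactly supported in the interior of $\bB$, of $C^1$ norm less than a small fixed constant. For $w\in\mathcal{W}$, replacing $\{0\}\times\bB$ by the graph of $w$ produces another admissible hypersurface with the same boundary. Proposition \ref{prop:along} gives a parallel spinor $\psi_w$ along it, which agrees with $\psi$ on the connected set $\Sigma\setminus\bB$. On $\bB$ it satisfies:
\begin{equation}
\label{eq:graph}
\partial_i\psi_w+\fra_i(w(x),x)\,\psi_w=0\, .
\end{equation}
No derivative of $w$ occurs in this equation. Integrating it along segments that start on $\partial\bB$, we see that $\psi_w$ depends continuously on $w$ for the $C^0$ norm, and smoothly on parameters. Differentiating \eqref{eq:graph} and antisymmetrizing we obtain, at the point $(w(x),x)$:
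\begin{equation}
\label{eq:graphcurv}
\big(\partial_i\fra_j-\partial_j\fra_i+[\fra_i,\fra_j]+\partial_iw\,\partial_s\fra_j-\partial_jw\,\partial_s\fra_i\big)\,\psi_w=0\, .
\end{equation}

Fix $w\in\mathcal{W}$ and an interior point $x$ of $\bB$. Given a small covector $\xi$, choose a compactly supported function $\eta$ of small $C^1$ norm with $\eta(0)=0$ and $\dd\eta(0)=\xi$. The functions $w_m(y)=w(y)+m^{-1}\eta(m(y-x))$ belong to $\mathcal{W}$ for large $m$ and converge uniformly to $w$. Evaluate \eqref{eq:graphcurv} for $w_m$ at $x$, let $m\to\infty$ and subtract the same equation for $w$. This gives $(\xi_i\partial_s\fra_j-\xi_j\partial_s\fra_i)\psi_w=0$. As $\xi$ is an arbitrary small covector and $\dim\bB\geq2$, we conclude that:
\begin{equation}
\label{eq:mixed}
(\partial_s\fra_i)(w(x),x)\,\psi_w(x)=0\, ,\qquad \forall\,\, w\in\mathcal{W}\, .
\end{equation}

Now let $w_0$ be a cutoff function equal to one near the center of $\bB$, and take $w=\sigma w_0$ with $\sigma$ small. By \eqref{eq:graph} and \eqref{eq:mixed}, the derivative $\partial_\sigma\psi_{\sigma w_0}$ solves \eqref{eq:graph}. It vanishes on $\partial\bB$ and hence everywhere, so $\psi_{\sigma w_0}=\psi$. Near the center of $\bB$, equation \eqref{eq:graph} becomes $\partial_i\psi+\fra_i(\sigma,x)\psi=0$ for all small $\sigma$. Thus the extension of $\psi$ that is independent of $s$ is $D$-parallel.
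\end{proof}

\section{Stationary developments and their Kundt rigidity}
\label{sec:kundt}

We now forget the spinor and keep its Dirac current, which we split along the hypersurface as $u=u^0n+u^\perp$, in the notation of \cite{MS}. The resulting data determine a stationary space-time, the Killing development of \cite{BC}.

\begin{definition}
\label{def:core}
A \emph{core} $(Z,h,u^0,u^\perp)$ consists of a compact connected Riemannian manifold $(Z,h)$ of dimension at least two with non-empty boundary, a positive function $u^0$ and a vector field $u^\perp$, such that $|u^\perp|_h\leq u^0$ on $Z$ and $u^\perp=\pm u^0\nu$ on each component of $\partial Z$. Its \emph{stationary development} is $\R\times Z$ equipped with the metric:
\begin{equation*}
\hat g=\big(|u^\perp|^2_h-(u^0)^2\big)\,\dd t\otimes\dd t+\dd t\otimes u^\perp+u^\perp\otimes\dd t+h\, .
\end{equation*}
\end{definition}

The conditions say precisely that the Killing vector field $u=\partial_t$ of $\hat g$ is causal and normal to $\R\times\partial Z$, which is therefore a null hypersurface. We take $u$ to be future-directed and denote its flow by $\varphi_t$. We write $\partial_\pm Z$ for the part of the boundary on which $u^\perp=\pm u^0\nu$, and $\hat M$ for the interior of $\R\times Z$.

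\begin{remark}
\label{rem:komar}
In the notation of Lemma \ref{lemma:sec}, the contribution of $F$ to the Komar integrand $\Ric(u,n)$ is:
\begin{equation*}
\frac c3\,\Big(u^0\big(2|E|^2_g+|B|^2_g\big)+3\,g(E,\iota_{u^\perp}B)\Big)\, .
\end{equation*}
This quadratic form is indefinite when $9|u^\perp|^2_h>8(u^0)^2$, and hence near every horizon. For this reason the Komar identity, which suffices to exclude static spherical cores \cite{Zaslavskii}, cannot be applied until $u$ is known to be null.
\end{remark}

\subsection{Causal structure of a stationary development}

\begin{lemma}
\label{lemma:gh}
The space-time $(\hat M,\hat g)$ is globally hyperbolic.
\end{lemma}

\begin{proof}
The gradient of $t$ is time-like, so $\hat M$ is strongly causal. A future causal curve can be written as $t\mapsto(t,x(t))$, with:
\begin{equation}
\label{eq:causal}
|\dot x+u^\perp|_h\leq u^0\, .
\end{equation}
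Let $r_\pm$ be smooth functions on $Z$ that agree with the distance to $\partial_\pm Z$ near $\partial_\pm Z$ and are positive elsewhere. Near $\partial_+Z$ and $\partial_-Z$ respectively, \eqref{eq:causal} implies:
\begin{equation*}
\dot r_+\geq-u^0-\dd r_+(u^\perp)\, ,\qquad \dot r_-\leq u^0-\dd r_-(u^\perp)\, .
\end{equation*}
The right-hand sides vanish on $\partial_+Z$ and $\partial_-Z$ respectively, and $|\dot x|_h$ is bounded. Hence there is a constant $C$ such that $\dot r_+\geq-Cr_+$ and $\dot r_-\leq Cr_-$ along all future causal curves. Those that join two given points $p,q\in\hat M$ therefore satisfy:
\begin{equation*}
r_+\geq r_+(p)\,e^{-C(t(q)-t(p))}\, ,\qquad r_-\geq r_-(q)\,e^{-C(t(q)-t(p))}\, .
\end{equation*}
They are uniformly Lipschitz and remain in a compact subset of $\hat M$. Since uniform limits of causal curves are causal, $J^+(p)\cap J^-(q)$ is compact by the Arzel\`a--Ascoli theorem.
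\end{proof}

We will use Galloway's splitting theorem \cite{Galloway}: a connected globally hyperbolic space-time that satisfies the strong energy condition and contains a complete time-like line is isometric to a product $(\R\times N,-\dd\tau^2+h_N)$ with $(N,h_N)$ complete. A \emph{line} is a geodesic that maximizes the Lorentzian distance between any two of its points. Producing lines from a time-like symmetry is a known technique when there is a closed Cauchy hypersurface, see for instance \cite{CFH}. Here $u$ need not be time-like anywhere, and we must prevent the limit curve from becoming null or reaching the boundary.

\begin{proposition}
\label{prop:achronal}
If $\hat g$ satisfies the strong energy condition, then every orbit of $u$ in $\hat M$ is achronal.
\end{proposition}

\begin{proof}
Suppose that the Lorentzian distance from $p\in\hat M$ to $\varphi_a(p)$ is $b>0$, for some $a>0$. By the reverse triangle inequality, the distance $L_m$ from $p$ to $\varphi_{ma}(p)$ is at least $mb$. By Lemma \ref{lemma:gh}, the distance is finite and continuous, and there are maximizing unit speed geodesics $\gamma_m\colon[0,L_m]\to\hat M$ joining these points \cite{BEE}.

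The derivative $f_m$ of $t\circ\gamma_m$, extended by zero to $\R$, is non-negative and has integral $ma$. Put $K=12a/b$. By the one-dimensional Hardy--Littlewood inequality, the set of points that lie in some interval on which the mean of $f_m$ exceeds $K$ has measure at most $2ma/K\leq L_m/6$. Hence there exists $s_m\in[L_m/3,2L_m/3]$ such that:
\begin{equation*}
|t(\gamma_m(s))-t(\gamma_m(s_m))|\leq K\,|s-s_m|\, ,\qquad\forall\,\, s\in[0,L_m]\, .
\end{equation*}
Shifting the parameter and applying $\varphi$, we obtain maximizing unit speed geodesics, still denoted by $\gamma_m$, which are defined on $[-L_m/3,L_m/3]$ and satisfy:
\begin{equation}
\label{eq:linear}
|t(\gamma_m(s))|\leq K|s|\, .
\end{equation}
In particular $\dd t(\dot\gamma_m(0))\leq K$. The future unit time-like vectors along $\{0\}\times Z$ that satisfy this bound form a compact set, so we may assume that $\dot\gamma_m(0)$ converges to one of them, say $v$.

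Extend $h$, $u^0>0$ and $u^\perp$ to a manifold without boundary $Z'\supset Z$, and extend $\hat g$ to $\R\times Z'$ by the same formula. Let $\gamma\colon I\to\R\times Z'$ be the inextendible geodesic with $\dot\gamma(0)=v$. It is the limit of the $\gamma_m$ on compact subsets of $I$, so it lies in $\R\times Z$ and satisfies \eqref{eq:linear}. If $I$ had a finite end, then $t\circ\gamma$ would have a finite limit there. By \eqref{eq:causal} and the compactness of $Z$, the geodesic $\gamma$ would then have an endpoint and could be extended. Hence $I=\R$. A time-like curve crosses a null hypersurface wherever it meets it, so $\gamma$ does not meet $\R\times\partial Z$. By continuity of the distance, $\gamma$ is a complete time-like line in $\hat M$.

By the splitting theorem, $\hat M$ is a product with a complete factor and is therefore geodesically complete. This is absurd, since a geodesic of $\R\times Z'$ transverse to the non-empty hypersurface $\R\times\partial Z$ leaves $\hat M$ at a finite value of its parameter.
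\end{proof}

\subsection{Optical invariants of a stationary development}

\begin{theorem}
\label{thm:kundt}
If the stationary development of a core satisfies the strong energy condition, then:
\begin{equation*}
\hat g(u,u)=0\, ,\qquad \nabla_uu=0\, ,\qquad u\wedge\dd u=0\, ,\qquad \Ric(u,\cdot)=0\, .
\end{equation*}
In particular, $u$ generates a null geodesic congruence without expansion, shear or twist, and $\hat g$ is Kundt.
\end{theorem}

\begin{proof}
It suffices to prove these equations on $\hat M$. An achronal orbit is not time-like, so $u$ is null by Proposition \ref{prop:achronal}. Since $u$ is Killing, we have:
\begin{equation}
\label{eq:geodesic}
\iota_u\dd u=2\nabla_uu=-\dd\,(\hat g(u,u))=0\, .
\end{equation}
The orbits of $u$ are thus complete achronal null geodesics. The function $\Ric(u,u)$ is non-negative by continuity, and it is constant along each orbit. If it were positive on an orbit, that orbit would contain a pair of conjugate points and would not be achronal \cite[Propositions 4.4.5 and 4.5.12]{HE}. Hence $\Ric(u,u)=0$.

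The Bochner formula $\frac12\Box\,\hat g(u,u)=\hat g(\nabla u,\nabla u)-\Ric(u,u)$ now gives $|\dd u|^2_{\hat g}=0$. By \eqref{eq:geodesic}, this is the squared norm of the two-form induced by $\dd u$ on the Euclidean space $\ker(u)/\R u$. That two-form vanishes, which means that $u\wedge\dd u=0$.

Let $Y$ be future time-like. Then $u+sY$ is time-like for $s>0$, and letting $s\to0$ in the inequality $s^{-1}\Ric(u+sY,u+sY)\geq0$ yields:
\begin{equation}
\label{eq:sign}
\Ric(u,Y)\geq0\, .
\end{equation}
We can now argue as with \eqref{eq:model}. Let $n$ be the future unit normal of $\{0\}\times Z$. The Komar identity $\delta\dd u=2\,\Ric(u,\cdot)$ and the divergence theorem give:
\begin{equation*}
2\int_Z\Ric(u,n)=\int_{\partial Z}\dd u(n,\nu)\, .
\end{equation*}
On the boundary $u=u^0(n\pm\nu)$, so $u^0\,\dd u(n,\nu)=\dd u(u,\nu)=0$ by \eqref{eq:geodesic}. Together with \eqref{eq:sign}, this shows that $\Ric(u,n)=0$. The linear form $\Ric(u,\cdot)$ is non-negative on the open future cone and vanishes at one of its points, so it is zero.
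\end{proof}

\section{The third law for supersymmetric horizons}

\begin{theorem}
\label{thm:thirdlaw}
Let $\Sigma$ be an admissible hypersurface with supersymmetric outer boundary in a sourced solution of dimension five or eleven. Then $\theta\equiv0$ on $\cS'$. If $\Sigma$ contains a supersymmetric horizon $\cH$, then $\lambda=0$, the metric induced on $\cH$ is Ricci flat, and both $F$ and $\ast F$ pull back to zero on $\cH$.
\end{theorem}

\begin{proof}
By Propositions \ref{prop:E} and \ref{prop:along}, we have $\theta\equiv 0$ on $\cS'$, and $\varepsilon$ extends to a parallel spinor $\psi$ along $\Sigma$ whose Dirac current $u$ is null and normal along $\cS'$. Suppose that $\cH$ is a supersymmetric horizon. By uniqueness of parallel transport, $\psi$ agrees on $\cH$ with the spinor of Definition \ref{def:admissible}, so $u$ is null and normal along $\cH$ as well. If $\cH=\cS$, put $Z=\Sigma$. Otherwise, let $Z$ be any component of the closure of $\Sigma\setminus\Sigma_{\mathrm{ext}}$. Then $\partial Z$ is a non-empty union of components of $\cH\sqcup\cS'$, and each component of $\cH$ occurs for some choice of $Z$. With the induced metric and the splitting $u=u^0n+u^\perp$, the manifold $Z$ is a core.

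By Proposition \ref{prop:off}, near each interior point of $Z$ the spinor $\psi$ extends to a Killing spinor, and hence $u$ extends to a Killing vector field transverse to $Z$. Its flow identifies $\hat g$ with $g$ near that point. By Lemma \ref{lemma:sec} and the invariance of $\hat g$ under $\varphi_t$, the stationary development satisfies the strong energy condition. Theorem \ref{thm:kundt} then shows that $u$ is null and $\Ric^g(u,\cdot)=0$ along $Z$. By Lemma \ref{lemma:sec} we also have $T(u)=0$ and $\mathrm{Tr}_gT=0$. By continuity, all these equations hold up to $\partial Z$.

At a point of $\cH\cap Z$, let $v$ be the null normal of $\cH$ with $g(u,v)=1$, and write:
\begin{equation*}
F=u\wedge v\wedge\alpha+u\wedge\beta+v\wedge\beta'+\zeta\, ,
\end{equation*}
where $\alpha$, $\beta$, $\beta'$ and $\zeta$ are forms on $T\cH$. Equation \eqref{eq:ricci} gives $0=\Ric(u,u)=c\,|\beta'|^2_g$, and then:
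\begin{equation*}
0=\Ric(u,v)=-\frac c3\,\big(2|\alpha|^2_g+|\zeta|^2_g\big)-4\lambda^2\, .
\end{equation*}
Therefore $\lambda=0$ and $F=u\wedge\beta$. The form $\ast F$ is then also divisible by $u$, and both pull back to zero on $\cH$.

For $X$ tangent to $\cH$, the form $\Omega_X$ is the product of a form on $T\cH$ with $u$. Since $u\cdot\psi=0$ by Lemma \ref{lemma:boundary}, we obtain $\nabla_X\psi=0$ and consequently $\nabla_Xu=0$. The second fundamental form of $\cH$ in $M$ thus takes values in the null line $\R u$. By the Gauss equation, the curvature tensor $R^{\cH}$ of $\cH$ is the restriction of the curvature tensor $R$ of $g$. Let $(e_A)$ be an orthonormal frame of $\cH$. As $R(e_A,e_B)u=0$, the two-form $R(e_A,e_B)$ differs from $R^{\cH}(e_A,e_B)$ by the product of a tangent vector with $u$, which annihilates $\psi$. Since $\lambda=0$, the curvature of $\nabla$ is the spin curvature, and so $R^{\cH}(e_A,e_B)\cdot\psi=0$. Multiplying by $e_B$, summing and using the first Bianchi identity gives $\Ric^{\cH}(e_A)\cdot\psi=0$. Non-zero space-like vectors act invertibly on spinors, so $\Ric^{\cH}=0$.
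\end{proof}

A closed Ricci flat three-manifold is flat, so its universal cover is $\R^3$. Corollary \ref{cor:intro} follows.

\begin{remark}
\label{rem:spin}
Let $d=5$, and let $Y$ be $\cS$ or $\Sigma_{\mathrm{ext}}$ according to the two cases of Definition \ref{def:admissible}. Suppose that $TM|_Y$, together with its metric, orientations and connection and with $F$, is identified with the corresponding data of a supersymmetric black hole. The two spinor bundles then differ along $Y$ by a flat line bundle. Hence the Killing spinor of the black hole provides the spinor $\varepsilon$ whenever $Y$ is simply connected, as it is for the spherical black holes of \cite{BMPV,GR,CCLP}. A spinor bundle exists near $\Sigma$ if $\Sigma$ is spin and $\lambda F$ is exact, and in particular if $\Sigma$ is a ball. If instead $\Sigma$ deformation retracts onto $Y$, then the spinor bundle of the black hole extends to a neighborhood of $\Sigma$. Its connection extends with the required curvature because $H^2(\Sigma,Y;\R)=0$. In this case Theorem \ref{thm:thirdlaw} applies for every horizon topology.
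\end{remark}

We finish by showing that the extension of the spinor bundle cannot be dispensed with. The example rests on the existence of two spin structures on the circle, a feature that also enters the study of the BTZ black hole in \cite{MRS}.

\begin{example}
\label{ex:ring}
Let $\lambda=0$ and $M=N\times S^2$, where $(N,g_N)$ is a Lorentzian three-manifold and $S^2$ has radius $\frac12$, and let $F=e_3\wedge e_4$ be the area form of $S^2$. Then $J=0$ and:
\begin{equation*}
T=T_N+(\mathrm{Tr}\,T_N)\,g_{S^2}\, ,\qquad T_N=G^N-g_N\, .
\end{equation*}
We take $N$ to be a neighborhood of a flat space-like disc $(\Delta,h)$ of radius $r_0<\frac14$, with polar frame $(e_1,e_2)$ and second fundamental form:
\begin{equation*}
\nabla n|_{T\Delta\times T\Delta}=-\frac{h}{r_0}+\sigma\,\frac{r^2}{r_0^2}\,(e_1\otimes e_2+e_2\otimes e_1)\, ,\qquad \sigma=\pm1\, .
\end{equation*}
This tensor is smooth at the origin. The Gauss and Codazzi equations give:
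\begin{equation*}
T(n,n)=\frac{1}{r_0^2}+1-\frac{r^4}{r_0^4}\ >\ \frac{4r}{r_0^2}=|T(n)^\perp|_g\, .
\end{equation*}
The spatial part of $T_N$ along $\Delta$ can be prescribed freely through the second time derivative of the metric. We choose it so that $T_N$ is a perfect fluid whose pressure is half its density. For such a fluid with velocity $w$, the ratio of momentum to energy is $3w/(2+|w|^2)$. This is a diffeomorphism of the open unit disc, so the choice is possible. Then $\mathrm{Tr}\,T_N=0$, and $T$ satisfies the dominant energy condition strictly along $\Sigma=\Delta\times S^2$. Hence \eqref{eq:masscharge} holds after shrinking $N$. The boundary $\cS=S^1\times S^2$ has $\theta=-2/r_0$, so $\Sigma$ is admissible. Its induced metric and flux are those of the horizon of a supersymmetric black ring \cite{EEMR}.

Put $\tau=ie_3e_4$. Along $\cS$, in the polar frame, we have:
\begin{equation*}
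D_{e_2}=\partial_{e_2}+\frac\sigma2\,\chi+\frac{1}{2r_0}\,e_2\ell_++\frac12\,e_2\tau\, ,\qquad D_X=\nabla_X-X\tau\, ,\quad X\in TS^2\, .
\end{equation*}
Since the volume form acts as $i$, we have $e_2\tau=\pm\chi$. For the appropriate sign $\sigma$, the first operator thus reduces to $\partial_{e_2}$ on $\bS_+$. The second preserves $\bS_+$ and has curvature $2e_3e_4+[e_3\tau,e_4\tau]=0$. A parallel section of $\bS_+$ over $S^2$, extended independently of the polar angle, is therefore $D$-parallel along $\cS$, and its Dirac current is null and normal. It is single-valued for the spin structure to which the polar frame lifts, which is the one that does not extend over $\Delta$. With that spin structure $\cS$ has all the properties of a supersymmetric horizon and carries non-zero flux, yet it bounds the admissible hypersurface $\Sigma$.
\end{example}

\begin{thebibliography}{99}

\bibitem{BB} C. B\"ar and W. Ballmann, \emph{Boundary value problems for elliptic differential operators of first order}, Surveys in Differential Geometry \textbf{17} (2012), 1--78.

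\bibitem{BCH} J. M. Bardeen, B. Carter and S. W. Hawking, \emph{The four laws of black hole mechanics}, Commun. Math. Phys. \textbf{31} (1973), 161--170.

\bibitem{BEE} J. K. Beem, P. E. Ehrlich and K. L. Easley, \emph{Global Lorentzian Geometry}, second edition, Marcel Dekker, 1996.

\bibitem{BC} R. Beig and P. T. Chru\'sciel, \emph{Killing vectors in asymptotically flat space-times. I}, J. Math. Phys. \textbf{37} (1996), 1939--1961.

\bibitem{BMPV} J. C. Breckenridge, R. C. Myers, A. W. Peet and C. Vafa, \emph{D-branes and spinning black holes}, Phys. Lett. B \textbf{391} (1997), 93--98.

\bibitem{CCLP} Z.-W. Chong, M. Cveti\v{c}, H. L\"u and C. N. Pope, \emph{General non-extremal rotating black holes in minimal five-dimensional gauged supergravity}, Phys. Rev. Lett. \textbf{95} (2005), 161301.

\bibitem{CLS} V. Cort\'es, C. Lazaroiu and C. S. Shahbazi, \emph{Spinors of real type as polyforms and the generalized Killing equation}, Math. Z. \textbf{299} (2021), 1351--1419.

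\bibitem{CFH} I. P. Costa e Silva, J. L. Flores and J. Herrera, \emph{Some remarks on conformal symmetries and Bartnik's splitting conjecture}, Mediterr. J. Math. \textbf{17} (2020).

\bibitem{CGRS} J. R. V. Crump, M. Gadioux, H. S. Reall and J. E. Santos, \emph{Violation of the third law of black hole mechanics in vacuum gravity}, arXiv:2601.20955.

\bibitem{EEMR} H. Elvang, R. Emparan, D. Mateos and H. S. Reall, \emph{A supersymmetric black ring}, Phys. Rev. Lett. \textbf{93} (2004), 211302.

\bibitem{Galloway} G. J. Galloway, \emph{The Lorentzian splitting theorem without the completeness assumption}, J. Differential Geom. \textbf{29} (1989), 373--387.

\bibitem{GP} J. P. Gauntlett and S. Pakis, \emph{The geometry of $D=11$ Killing spinors}, JHEP \textbf{04} (2003), 039.

\bibitem{GHHP} G. W. Gibbons, S. W. Hawking, G. T. Horowitz and M. J. Perry, \emph{Positive mass theorems for black holes}, Commun. Math. Phys. \textbf{88} (1983), 295--308.

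\bibitem{GKLTT} G. W. Gibbons, D. Kastor, L. A. J. London, P. K. Townsend and J. Traschen, \emph{Supersymmetric self-gravitating solitons}, Nucl. Phys. B \textbf{416} (1994), 850--880.

\bibitem{GW} G. W. Gibbons and N. P. Warner, \emph{Global structure of five-dimensional fuzzballs}, Class. Quantum Grav. \textbf{31} (2014), 025016.

\bibitem{GR} J. B. Gutowski and H. S. Reall, \emph{Supersymmetric AdS$_5$ black holes}, JHEP \textbf{02} (2004), 006.

\bibitem{HE} S. W. Hawking and G. F. R. Ellis, \emph{The Large Scale Structure of Space-Time}, Cambridge University Press, 1973.

\bibitem{Hull} C. M. Hull, \emph{The positivity of gravitational energy and global supersymmetry}, Commun. Math. Phys. \textbf{90} (1983), 545--561.

\bibitem{Israel} W. Israel, \emph{Third law of black-hole dynamics: a formulation and proof}, Phys. Rev. Lett. \textbf{57} (1986), 397--399.

\bibitem{KU} C. Kehle and R. Unger, \emph{Gravitational collapse to extremal black holes and the third law of black hole thermodynamics}, arXiv:2211.15742.

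\bibitem{KL} H. K. Kunduri and J. Lucietti, \emph{Supersymmetric black holes with lens-space topology}, Phys. Rev. Lett. \textbf{113} (2014), 211101.

\bibitem{MR} A. M. McSharry and H. S. Reall, \emph{Supersymmetric black holes and the third law of black hole mechanics}, arXiv:2507.06870.

\bibitem{MRS} A. M. McSharry, H. S. Reall and J. E. Santos, \emph{The BTZ black hole, the Third Law and gravitational collapse}, arXiv:2609.25218.

\bibitem{MS} \'A. Murcia and C. S. Shahbazi, \emph{Supersymmetric Kundt four manifolds and their spinorial evolution flows}, arXiv preprint, September 2022.

\bibitem{Nester} J. M. Nester, \emph{A new gravitational energy expression with a simple positivity proof}, Phys. Lett. A \textbf{83} (1981), 241--242.

\bibitem{Reall} H. S. Reall, \emph{A third law of black hole mechanics for supersymmetric black holes and a quasi-local mass-charge inequality}, Phys. Rev. D \textbf{110} (2024), 124059.

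\bibitem{Witten} E. Witten, \emph{A new proof of the positive energy theorem}, Commun. Math. Phys. \textbf{80} (1981), 381--402.

\bibitem{Zaslavskii} O. B. Zaslavskii, \emph{Regular black holes and energy conditions}, Phys. Lett. B \textbf{688} (2010), 278--280.

\end{thebibliography}

\end{document}
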